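\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dispersion managed solitons with saturation: a short proof]
{Dispersion managed solitons for saturated nonlinearities:
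a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35A15}
\keywords{Dispersion management, saturated nonlinearities, ground states,
ambiguity function}

\begin{document}

\begin{abstract}
Hundertmark, Lee, Ried, and Zharnitsky proved that the dispersion managed
nonlinear Schr\"odinger equation with a saturated nonlinearity has ground
states above a mass threshold, for zero and for positive average dispersion.
We give a short, self-contained proof of both theorems. It rests on one
inequality, obtained from Plancherel's theorem, which says that two free waves
interact weakly if their initial data overlap little in phase space. This
inequality produces a nonzero weak limit of a minimizing sequence and also
splits the energy around that limit. Ekeland's principle, tightness estimates,
and uniform $L^\infty$ bounds on minimizing sequences in $L^2$ are not needed.
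For zero average dispersion, the range of growth exponents for which ground
states are obtained widens from $[3,5)$ to $[2,6)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Pulses in an optical fiber with strong, rapidly alternating dispersion are
described by a nonlocal nonlinear Schr\"odinger equation due to
\textsc{Gabitov--Turitsyn} \cite{GT96}. Its ground states minimize an energy
at fixed mass. For the Kerr nonlinearity they were found in \cite{ZGJT01} when
the average dispersion is positive, and in \cite{Kun04,HL12} when it vanishes.
\textsc{Choi--Hundertmark--Lee} \cite{CHL17} treated general nonlinear
potentials $V$ with $aV'(a)\ge\kappa V(a)$ for a constant $\kappa>2$.

That condition excludes saturated potentials, such as
$V(a)=a^4/(1+\sigma a^2)$ with $\sigma>0$, which are asymptotically quadratic.
These were handled by \textsc{Hundertmark--Lee--Ried--Zharnitsky}
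\cite{HLRZ18}; see \cite{HLRZ17} for a special case. For zero average
dispersion, their proof uses Ekeland's principle to build a minimizing sequence
whose free evolutions are uniformly bounded. From this it derives a
quantitative form of strict sub-additivity, and then it appeals to the
fractional bilinear estimates and tightness bounds of \cite{CHL17}. Here we
prove the theorems of \cite{HLRZ18} without any of these steps.

\subsection{The variational problems}

Let $T_r=\e^{\I r\partial_x^2}$, and let $\psi$ be a probability density
supported in an interval $[-R,R]$. For an average dispersion $\dav\ge0$, put
$\cH=H^1(\R;\C)$ if $\dav>0$ and $\cH=L^2(\R;\C)$ if $\dav=0$. In the second
case, terms with a factor $\dav$ are to be omitted. Define
\[
 N(f)=\iint_{\R^2}V(|T_rf(x)|)\dd x\,\psi(r)\dd r,\qquad
 H(f)=\frac{\dav}{2}\|f'\|_2^2-N(f),
\]
and, for $\lambda>0$,
\begin{equation}\label{eq:problem}
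 E_\lambda=\inf_{f\in\cS_\lambda}H(f),\qquad
 \cS_\lambda=\{f\in\cH:\|f\|_2^2=\lambda\}.
\end{equation}
The hypotheses on $V:[0,\infty)\to[0,\infty)$ are those of \cite{HLRZ18}.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} $V\in C([0,\infty))\cap C^1((0,\infty))$, $V(0)=0$, and
 $|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ for $a>0$, where
 $2\le\gamma_1\le\gamma_2<\infty$.
\item\label{A2} $aV'(a)\ge\kappa(a)V(a)$ for $a>0$, where
 $\kappa:[0,\infty)\to(2,\infty)$ is continuous.
\item\label{A3} $V(a_*)>0$ for some $a_*>0$.
\end{enumerate}
Saturation corresponds to $\kappa(a)\to2$ as $a\to\infty$. A fourth hypothesis
is used only to show that the threshold is zero.
\begin{enumerate}[label=(\textbf{A\arabic*}),start=4]
\item\label{A4} If $\dav=0$, then $V(a)>0$ for all small $a>0$. If $\dav>0$,
 then $V(a)\gtrsim a^{\gamma_0}$ for all small $a>0$, with some
 $2<\gamma_0<6$.
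\end{enumerate}
With $P(z)=V'(|z|)z/|z|$ and $P(0)=0$, the Euler--Lagrange equation of
\eqref{eq:problem} is
\begin{equation}\label{eq:DM}
 \omega f=-\dav f''-\int_\R T_r^{-1}\bigl[P(T_rf)\bigr]\,\psi(r)\dd r .
\end{equation}
Writing $\langle h,f\rangle=\int\overline hf\dd x$, we call $f\in\cH$ a weak
solution of \eqref{eq:DM} if
\begin{equation}\label{eq:weak}
 \omega\langle h,f\rangle=\dav\langle h',f'\rangle
 -\iint_{\R^2}\overline{T_rh}\,P(T_rf)\dd x\,\psi\dd r
 \qquad\text{for all }h\in\cH .
\end{equation}

\subsection{Main results}

\begin{theorem}[Zero average dispersion]\label{thm:zero}
Let $\dav=0$, let \ref{A1}--\ref{A3} hold with $\gamma_2<6$, and let
$\psi\in L^p$ with $p=\frac{4}{6-\gamma_2}$. There is a threshold
$\lcr\in[0,\infty)$, equal to zero under \ref{A4}, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\lambda<\lcr$ one has $E_\lambda=0$.
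\item For $\lambda>\lcr$ one has $-\infty<E_\lambda<0$, and
 \eqref{eq:problem} has a minimizer. Every minimizer is a weak solution of
 \eqref{eq:DM} with some $\omega<2E_\lambda/\lambda<0$.
\item If $3\le\gamma_1\le\gamma_2<5$ and
 $\psi\in L^{\frac4{5-\gamma_2}+\delta}$ for some $\delta>0$, then the
 minimizers in \textup{(ii)} belong to $L^\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Positive average dispersion]\label{thm:positive}
Let $\dav>0$, let \ref{A1}--\ref{A3} hold with $\gamma_2<10$, and let
$\psi\in L^p$ with $p=\max\{1,\frac{4}{10-\gamma_2}\}$. There is a threshold
$\lcr\in[0,\infty)$, equal to zero under \ref{A4}, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\lambda<\lcr$ one has $E_\lambda=0$, and \eqref{eq:problem} has
 no minimizer.
\item For $\lambda>\lcr$ one has $-\infty<E_\lambda<0$, and
 \eqref{eq:problem} has a minimizer. Every minimizer is a weak solution of
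 \eqref{eq:DM} with some $\omega<2E_\lambda/\lambda<0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{HLRZ18}. There, all of
Theorem~\ref{thm:zero} is proved under the hypotheses of part (iii), a
restriction which is also present in the later paper \cite{CHL23}, and
Theorem~\ref{thm:positive} is proved with $\frac4{10-\gamma_2}+\delta$ in
place of $\frac4{10-\gamma_2}$.
\end{remark}

The proof follows the scheme of \textsc{Lieb} \cite{Lie83} and
\textsc{Brezis--Lieb} \cite{BL83}: find a nonzero weak limit, split the energy
around it, and compare the pieces by scaling. In this scheme saturation is
harmless. A strict inequality is needed only for one fixed function, the weak
limit, so no uniform lower bound on $\kappa-2$ is required.
\textsc{Choi--Lee} \cite{CL24} used such a scheme for dispersion management
with pure powers in $H^1(\R^2)$, where Rellich's theorem is available. In $L^2$
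it usually calls for two further inputs, a refined Strichartz inequality and
almost everywhere convergence of the free waves; see \textsc{Sabin}
\cite{Sab22}.

We replace both inputs, and the Brezis--Lieb lemma itself, by
Proposition~\ref{prop:split}. It says that $N(f+g)\approx N(f)+N(g)$ when $f$
and $g$ overlap little in phase space. A weakly small $g$ gives the splitting,
and the choice $g=-f$ gives the nonzero weak limit.

The identities behind this proposition are known, and we prove the cases we
need. Formula \eqref{eq:moyal} is Moyal's identity, and \eqref{eq:product} is a
case of the product formula for ambiguity functions that is often named after
\textsc{Sussman} \cite{Sus62}. Our treatment of high frequencies is a form of
the bilinear identity of \textsc{Ozawa--Tsutsumi} \cite{OT98}; see
\cite{BGNO24} for related phase space formulas. Two earlier results are close
to Corollary~\ref{cor:two}(a). \textsc{Jao--Killip--Visan} \cite{JKV19} bound a
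local-in-time $L^4$ norm in terms of the largest wave packet coefficient, and
\textsc{Nicola--Romero--Trapasso} \cite{NRT23} use a similar bound on the
ambiguity function to obtain compactness modulo shifts and boosts.

\section{Preparatory estimates}

From now on, the hypotheses of Theorem~\ref{thm:zero} or
Theorem~\ref{thm:positive} are in force, with the corresponding exponent
$p\in[1,\infty)$. The operators $T_r$ are unitary on $L^2$ and commute with
$\partial_x$. Beyond this we use the Strichartz inequality \cite{Str77}, the
dispersive bound, and the Sobolev inequality:
\begin{gather*}
 \iint_{\R^2}|T_rf|^6\dd x\dd r\lesssim\|f\|_2^6,\\
 \|T_rf\|_\infty\le|4\pi r|^{-1/2}\|f\|_1,\qquad
 \|T_rf\|_\infty^2\le\|f\|_2\|f'\|_2 .
\end{gather*}

\begin{lemma}\label{lem:V}
The function $V$ is nondecreasing, $V(a)\lesssim a^2+a^{\gamma_2}$, and
$V(a)=o(a^2)$ as $a\to0$. For $t>1$ one has $V(ta)\ge t^2V(a)$, with strict
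inequality if $V(a)>0$.
\end{lemma}

\begin{proof}
Integrating \ref{A1} gives the upper bound. By \ref{A2},
$(a^{-2}V)'\ge(\kappa-2)a^{-3}V$, which is nonnegative, and positive where
$V>0$. This gives the monotonicity and the last claim. With
$\kappa_*=\min_{[0,1]}\kappa>2$, the function $a^{-\kappa_*}V$ is likewise
nondecreasing on $(0,1]$, so $V(a)\le V(1)a^{\kappa_*}$ there.
\end{proof}

Let $w\ge0$ be a weight supported in $[-R,R]$, and let $2\le q<6$. As in
\cite[Lemma~2.1]{CHL17}, write
$|u|^qw=(|u|^2w^{\frac4{6-q}})^{\frac{6-q}4}(|u|^6)^{\frac{q-2}4}$ with
$u=T_rf$. The H\"older and Strichartz inequalities then give
\begin{equation}\label{eq:weighted}
 \iint_{\R^2}|T_rf|^q\dd x\,w\dd r\lesssim\|w\|_{\frac4{6-q}}\|f\|_2^q .
\end{equation}
Using this if $\dav=0$, and the Sobolev inequality if $\dav>0$, together with
$\|w\|_1\lesssim\|w\|_p$, we get
\begin{equation}\label{eq:bounded}
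 \iint_{\R^2}\bigl(|T_rf|^2+|T_rf|^{\gamma_2}\bigr)\dd x\,w\dd r
 \le C_B\|w\|_p\qquad\text{if }\|f\|_{\cH}\le B .
\end{equation}
In particular, $N$ is finite on $\cH$. For $M>0$ let
$\psi_M=\psi\mathbf 1_{\{\psi>M\}}$. Then
\begin{equation}\label{eq:cut}
 \psi\le M\mathbf 1_{[-R,R]}+\psi_M,\qquad
 \lim_{M\to\infty}\|\psi_M\|_p=0 .
\end{equation}

\begin{lemma}\label{lem:coercive}
For every $\lambda>0$ one has $E_\lambda>-\infty$, and minimizing sequences are
bounded in $\cH$.
\end{lemma}

\begin{proof}
For $\dav=0$ this follows from \eqref{eq:bounded}. For $\dav>0$ let
$\gamma=\max\{\gamma_2,6\}$, so that $V(a)\lesssim a^2+a^\gamma$ and
$p=\frac4{10-\gamma}$. Split the integral of $|T_rf|^\gamma\psi$ by
\eqref{eq:cut}. In the first part, estimate $\gamma-6$ factors in $L^\infty$
and use the Strichartz inequality. In the second, estimate four factors in
$L^\infty$ and use \eqref{eq:weighted} with $q=\gamma-4$. For
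$f\in\cS_\lambda$ this yields
\[
 N(f)\le C_\lambda\bigl(1+M\|f'\|_2^{(\gamma-6)/2}
 +\|\psi_M\|_p\|f'\|_2^2\bigr).
\]
Choose $M$ with $C_\lambda\|\psi_M\|_p\le\dav/4$. Both claims follow, because
$(\gamma-6)/2<2$.
\end{proof}

We come to the main estimate. Shifts and boosts are combined in the unitary
operators $W_{y,k}f(x)=\e^{\I kx}f(x+y)$. Taking Fourier transforms, one checks
the Galilei relation
\begin{equation}\label{eq:galilei}
 T_{-r}W_{0,k}T_r=\e^{\I rk^2}W_{2rk,k}.
\end{equation}
The \emph{ambiguity function} of $f,g\in L^2$ is
\[
 A_{f,g}(y,k)=\langle W_{y,k}f,g\rangle
 =\int_\R\e^{-\I kx}\,\overline{f(x+y)}\,g(x)\dd x .
\]
The Cauchy--Schwarz inequality and Plancherel's theorem in $k$ give
\begin{equation}\label{eq:moyal}
 |A_{f,g}|\le\|f\|_2\|g\|_2,\qquad
 \iint_{\R^2}|A_{f,g}|^2\dd y\dd k=2\pi\|f\|_2^2\|g\|_2^2 .
\end{equation}
Here and below, Plancherel's identity is applied to $L^1$ functions, for which
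it holds with values in $[0,\infty]$. Fix the Gaussian
$\phi(x)=\pi^{-1/4}\e^{-x^2/2}$, for which
$|A_{\phi,\phi}(y,k)|^2=\e^{-(y^2+k^2)/2}$. We measure the \emph{overlap} of
$f$ and $g$ in phase space by
\[
 Q(f,g)=\iint_{\R^2}|A_{\phi,f}|^2\,|A_{\phi,g}|^2\dd y\dd k .
\]

\begin{lemma}[Overlap bound]\label{lem:overlap}
For every $\epsilon>0$ there is a constant $C_{\epsilon,R}$ such that, for all
$f,g\in L^2$,
\[
 \int_{-R}^R\int_\R|T_rf|^2|T_rg|^2\dd x\dd r
 \le(R+1)\,\epsilon\,\|f\|_2^2\|g\|_2^2+C_{\epsilon,R}\,Q(f,g).
\]
\end{lemma}

\begin{proof}
We may assume $\|f\|_2=\|g\|_2=1$. Consider
\[
 K(y,s)=\int_\R g(x)\,\overline{f(x+y)}\,\phi(x+s)\,\phi(x+y+s)\dd x .
\]
By Fubini's theorem,
\begin{align*}
 \int_\R\e^{\I ks}K(y,s)\dd s&=A_{f,g}(y,k)\,\overline{A_{\phi,\phi}(y,k)},\\
 \int_\R\e^{\I ky}K(y,s)\dd y&=A_{\phi,g}(s,k)\,\overline{A_{\phi,f}(s,k)}.
\end{align*}
By Plancherel's theorem, both right-hand sides have squared $L^2(\R^2)$ norm
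$2\pi\|K\|_2^2$. Hence
\begin{equation}\label{eq:product}
 Q(f,g)=\iint_{\R^2}|A_{f,g}(y,k)|^2\,\e^{-(y^2+k^2)/2}\dd y\dd k .
\end{equation}

Next, \eqref{eq:galilei} shows that
$\bigl|\int\e^{-\I kx}\,\overline{T_rf}\,T_rg\dd x\bigr|=|A_{f,g}(2rk,k)|$.
Plancherel's theorem in $x$ and the substitution $y=2rk$ give
\begin{equation}\label{eq:cone}
 \int_{-R}^R\int_\R|T_rf|^2|T_rg|^2\dd x\dd r
 =\frac1{4\pi}\iint_{|y|\le2R|k|}|A_{f,g}(y,k)|^2\,
 \frac{\mathrm dy\dd k}{|k|}.
\end{equation}
The region $|k|<\epsilon$ contributes at most $2R\epsilon/\pi$, since
$|A_{f,g}|\le1$. The region $|k|>1/\epsilon$ contributes at most $\epsilon/2$,
by \eqref{eq:moyal}. What remains is a compact set on which
$|k|^{-1}\le C_{\epsilon,R}\,\e^{-(y^2+k^2)/2}$, and there we use
\eqref{eq:product}.
\end{proof}

\begin{proposition}[Additivity for small overlap]\label{prop:split}
If $(f_n)$ and $(g_n)$ are bounded in $\cH$ and $Q(f_n,g_n)\to0$, then
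\[
 N(f_n+g_n)-N(f_n)-N(g_n)\to0 .
\]
\end{proposition}

\begin{proof}
Let $\beta=6$ if $\dav=0$ and $\beta=10$ if $\dav>0$, so that $\beta>\gamma_2$.
For $u,v\in\C$ put $\rho=|u|+|v|$ and
\[
 D(u,v)=\bigl|V(|u+v|)-V(|u|)-V(|v|)\bigr|\le2V(\rho).
\]
Fix $\eta>0$. By Lemma~\ref{lem:V}, $V(\rho)/(\rho^2+\rho^\beta)$ tends to zero
as $\rho\to0$ and as $\rho\to\infty$. So the set of $(u,v)\ne(0,0)$ with
$D(u,v)\ge\eta(\rho^2+\rho^\beta)$ is compact. It does not meet $\{uv=0\}$,
where $D$ vanishes. Thus $D/|uv|^2$ is bounded on it, and
\[
 D(u,v)\le\eta(\rho^2+\rho^\beta)+C_\eta|u|^2|v|^2\qquad\text{on }\C^2 .
\]

Insert $u=T_rf_n$ and $v=T_rg_n$, and integrate over $x\in\R$ and $|r|\le R$.
The integral of $\rho^2+\rho^\beta$ is bounded in $n$, by the Strichartz
inequality if $\dav=0$ and by the Sobolev inequality if $\dav>0$. The integral
of $|u|^2|v|^2$ tends to zero by Lemma~\ref{lem:overlap}. As $\eta$ is
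arbitrary, $D_n=D(T_rf_n,T_rg_n)$ satisfies
$\int_{-R}^R\int_\R D_n\dd x\dd r\to0$. Now \eqref{eq:cut} and
\eqref{eq:bounded} give
\[
 \limsup_{n\to\infty}\iint_{\R^2}D_n\dd x\,\psi\dd r\le C\|\psi_M\|_p
\]
with $C$ independent of $M$. Let $M\to\infty$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $(f_n)$ be bounded in $\cH$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|A_{\phi,f_n}\|_\infty\to0$, then $N(f_n)\to0$.
\item If $f_n\rightharpoonup f$ in $\cH$, then
 $H(f_n)=H(f)+H(f_n-f)+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:moyal},
$Q(f_n,-f_n)\le2\pi\|f_n\|_2^2\|A_{\phi,f_n}\|_\infty^2\to0$.
Proposition~\ref{prop:split} with $g_n=-f_n$ gives $2N(f_n)\to0$.

(b) The functions $A_{\phi,f_n-f}$ are uniformly bounded and tend to zero
pointwise, and $|A_{\phi,f}|^2$ is integrable. By dominated convergence,
$Q(f,f_n-f)\to0$, so Proposition~\ref{prop:split} splits $N$. The kinetic term
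splits because $\langle f',f_n'-f'\rangle\to0$ when $\dav>0$.
\end{proof}

\section{Existence of minimizers}

\subsection{Scaling of the energy}

The following observation takes the place of strict sub-additivity.

\begin{lemma}\label{lem:scaling}
If $g\in\cH$ and $\|g\|_2^2<\lambda$, then
$H(g)\ge\|g\|_2^2\,E_\lambda/\lambda$. The inequality is strict if $N(g)>0$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. With $t=\sqrt\lambda/\|g\|_2>1$, Lemma~\ref{lem:V} gives
$N(tg)\ge t^2N(g)$, strictly if $N(g)>0$. Hence
$E_\lambda\le H(tg)\le t^2H(g)$, and the last inequality is strict if $N(g)>0$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $E_\lambda<0$. If a minimizing sequence $(f_n)\subset\cS_\lambda$ converges
weakly in $\cH$ to some $f\ne0$, then $f$ is a minimizer.
\end{proposition}

\begin{proof}
Let $\mu=\|f\|_2^2\in(0,\lambda]$. Then $\|f_n-f\|_2^2\to\lambda-\mu<\lambda$.
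Corollary~\ref{cor:two}(b) and Lemma~\ref{lem:scaling}, applied to $f_n-f$,
give
\[
 E_\lambda\ge H(f)+\frac{\lambda-\mu}{\lambda}E_\lambda,
 \qquad\text{that is,}\qquad H(f)\le\frac\mu\lambda E_\lambda<0 .
\]
In particular $N(f)>0$, so $\mu<\lambda$ would contradict the strict inequality
in Lemma~\ref{lem:scaling}. Thus $f\in\cS_\lambda$ and $H(f)=E_\lambda$.
\end{proof}

\subsection{Thresholds}

\begin{definition}
$\lcr=\inf\{\lambda>0:E_\lambda<0\}$.
\end{definition}

\begin{lemma}\label{lem:threshold}
The threshold $\lcr$ is finite, and it is zero under \ref{A4}. One has
$E_\lambda=0$ for $0<\lambda<\lcr$ and $E_\lambda<0$ for $\lambda>\lcr$.
\end{lemma}

\begin{proof}
As in \cite{CHL17,HLRZ18}, we test with wide Gaussians. The function
\[
 T_t\phi(x)=\pi^{-1/4}(1+2\I t)^{-1/2}\,\e^{-x^2/(2+4\I t)}
\]
has modulus at least some $c>0$ for $|t|\le R$ and $|x|\le1$. For $L\ge1$ let
$f(x)=\sqrt{\lambda/L}\,\phi(x/L)$. Then $f\in\cS_\lambda$ and
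$T_rf(x)=\sqrt{\lambda/L}\,(T_{r/L^2}\phi)(x/L)$. Since $V$ is nonnegative and
nondecreasing,
\begin{equation}\label{eq:trial}
 E_\lambda\le H(f)\le\frac{\dav\lambda}{4L^2}
 -2L\,V\bigl(c\sqrt{\lambda/L}\bigr).
\end{equation}
Letting $L\to\infty$ shows that $E_\lambda\le0$, so $E_\lambda=0$ for
$\lambda<\lcr$. For $\lambda=L(a_*/c)^2$ and large $L$, the right-hand side of
\eqref{eq:trial} is negative, so $\lcr<\infty$. Under \ref{A4} it is negative
for any fixed $\lambda$ and large $L$. This is clear if $\dav=0$; if $\dav>0$,
the subtracted term is $\gtrsim L^{1-\gamma_0/2}$, and $1-\gamma_0/2>-2$.
Finally, $E_\lambda/\lambda$ is nonincreasing by Lemma~\ref{lem:scaling}, so
$E_\lambda<0$ for all $\lambda>\lcr$.
\end{proof}

\subsection{The dispersion management equation}

\begin{lemma}\label{lem:EL}
If $E_\lambda<0$, then every minimizer $f$ satisfies \eqref{eq:weak} with some
$\omega<2E_\lambda/\lambda$.
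\end{lemma}

\begin{proof}
By \ref{A1}, $z\mapsto V(|z|)$ is $C^1$ on $\C\cong\R^2$ with gradient $P$, and
$|P(z)|\lesssim|z|+|z|^{\gamma_2-1}$. Fix $h\in\cH$ and let
$U=|T_rf|+|T_rh|$. By \eqref{eq:bounded}, $(U^2+U^{\gamma_2})\psi$ is
integrable. Dominated convergence therefore shows that $(s,t)\mapsto H(sf+th)$
is $C^1$ on $\R^2$. Its gradient at $(1,0)$ is $(\ell(f),\Re\ell(h))$, where
$\ell(h)$ denotes the right-hand side of \eqref{eq:weak}; note that $\ell(f)$
is real.

The function $t\mapsto H\bigl(\sqrt\lambda\,(f+th)/\|f+th\|_2\bigr)$ has a
minimum at $t=0$. Differentiating gives
$\Re\ell(h)=\omega\Re\langle h,f\rangle$ with $\omega=\ell(f)/\lambda$. Using
this also for $\I h$, we obtain \eqref{eq:weak}. By \ref{A2},
\[
 \omega\lambda=\ell(f)\le2H(f)
 -\iint_{\R^2}\bigl(\kappa(|T_rf|)-2\bigr)V(|T_rf|)\dd x\,\psi\dd r
 <2E_\lambda,
\]
because $\kappa>2$ everywhere and $N(f)\ge-E_\lambda>0$.
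\end{proof}

\subsection{Minimizers for zero average dispersion}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The claims about $\lcr$ and $E_\lambda$ are in Lemmas~\ref{lem:coercive}
and~\ref{lem:threshold}. Let $\lambda>\lcr$ and let $(f_n)$ be a minimizing
sequence. Since $N(f_n)\ge-H(f_n)\to-E_\lambda>0$, Corollary~\ref{cor:two}(a)
provides a subsequence, points $(y_n,k_n)\in\R^2$, and $c_0>0$ with
\begin{equation}\label{eq:bump}
 |\langle W_{y_n,k_n}\phi,f_n\rangle|\ge c_0 .
\end{equation}
The functional $N$ is invariant under shifts. It is also invariant under
boosts, since $|T_rW_{0,k}f(x)|=|T_rf(x-2rk)|$ by \eqref{eq:galilei}. Hence
$(W_{y_n,k_n}^{-1}f_n)$ is again minimizing. A subsequence converges weakly to
some $f$, and $|\langle\phi,f\rangle|\ge c_0$. Proposition~\ref{prop:limit} and
Lemma~\ref{lem:EL} now give (ii).

For (iii), let $w(r)=|r|^{-1/2}\psi(r)$. We have $|r|^{-1/2}\in L^b([-R,R])$
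for all $1\le b<2$, and $\frac{7-\gamma_2}4=\frac12+\frac{5-\gamma_2}4$. As
$\delta>0$, H\"older's inequality gives $w\in L^{\frac4{7-\gamma_2}}$, and
hence also $w\in L^1$. Since $\gamma_1\ge3$, we have
$|P(z)|\lesssim|z|^2+|z|^{\gamma_2-1}$. For a minimizer $f$ and
$h\in L^1\cap L^2$, equation \eqref{eq:weak} and the dispersive bound yield
\[
 |\omega|\,|\langle h,f\rangle|\lesssim\|h\|_1
 \iint_{\R^2}\bigl(|T_rf|^2+|T_rf|^{\gamma_2-1}\bigr)\dd x\,w\dd r .
\]
The integral is finite by \eqref{eq:weighted} with $q=2$ and $q=\gamma_2-1$.
Since $\omega\ne0$, it follows that $f\in L^\infty$.
\end{proof}

\subsection{Minimizers for positive average dispersion}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Again, Lemmas~\ref{lem:coercive} and~\ref{lem:threshold} contain the claims
about $\lcr$ and $E_\lambda$. Nonexistence follows by scaling, as for pure
powers in \cite{CL24}. Suppose that $\lambda<\lambda'<\lcr$ and that
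$f\in\cS_\lambda$ has $H(f)=0$. Then $N(f)=\frac{\dav}2\|f'\|_2^2>0$, so
Lemma~\ref{lem:scaling} gives $H(f)>\lambda E_{\lambda'}/\lambda'=0$. This
contradiction proves (i).

Let $\lambda>\lcr$. A minimizing sequence $(f_n)$ is bounded in $H^1$ by
Lemma~\ref{lem:coercive}, and we obtain \eqref{eq:bump} as before. Integration
by parts gives
\[
 c_0|k_n|\le\bigl\|\bigl(\phi(\cdot+y_n)f_n\bigr)'\bigr\|_1
 \lesssim\|f_n\|_{H^1},
\]
so $(k_n)$ is bounded. Along a subsequence, $k_n\to k$, and the minimizing
sequence $f_n(\cdot-y_n)$ converges weakly in $H^1$ to some $f$. Since
$W_{0,k_n}\phi\to W_{0,k}\phi$ in $L^2$, \eqref{eq:bump} implies
$|\langle W_{0,k}\phi,f\rangle|\ge c_0$. Thus $f\neq0$, and
Proposition~\ref{prop:limit} and Lemma~\ref{lem:EL} give (ii).
\end{proof}

\end{document}
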